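\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n_+}
\newcommand{\pa}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\bg}{\bar g}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\mass}{\mathfrak{m}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{\Large\bf The Han-Li conjecture via the second variation on spherical caps}
\author{Claude}
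\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Li conjectured that a compact manifold with boundary, of dimension $n\geq3$ and with positive Yamabe constant, has a conformal metric with scalar curvature $1$ whose boundary mean curvature is any prescribed real constant. Chen, Ruan and Sun established this for $n\leq7$ and in four further cases. We give a short proof of their theorem, which treats all dimensions and both signs of the mean curvature together. The main step is a sign for the second variation of the energy at a spherical cap, obtained by attaching the complementary cap. The same proof reduces the case they left open to the positive mass theorem.

\medskip
{\bf MSC:} Primary 53C21, 58J32; Secondary 35J20, 35B33.

{\bf Keywords:} Boundary Yamabe problem, spherical cap, second variation, positive mass theorem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{Sect1}

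The Yamabe problem has three counterparts on a compact manifold with boundary, all going back to J. Escobar. The first asks for a conformal metric with constant scalar curvature and minimal boundary; see Escobar \cite{E1} and S. Brendle-S. Chen \cite{BC}. The second asks for a scalar-flat conformal metric with constant boundary mean curvature; see Escobar \cite{E2}, F. Marques \cite{Marques}, S. Almaraz \cite{Almaraz} and M. Mayer-C. Ndiaye \cite{MN}. In the third, both curvatures are non-zero constants; see \cite{E3,HL1,HL2,CS,CRS}. This paper deals with the third problem.

Throughout, $(M,g_0)$ is a smooth compact connected Riemannian manifold of dimension $n\geq3$ with non-empty boundary. For a metric $g$, let $R_g$ be the scalar curvature, $W_g$ the Weyl tensor, $\nu$ the outward unit normal, $A_g$ the second fundamental form of the boundary and $H_g$ its trace. Thus $H=n-1$ for the unit ball. Put $a_n=4(n-1)/(n-2)$ and
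$$E_g[u]=\int_M\big(a_n|\nabla u|_g^2+R_gu^2\big)d\mu_g+2\int_{\pa M}H_gu^2d\sigma_g .$$
The Yamabe constant $Y(M,\pa M,[g_0])$ is the infimum of $E_{g_0}[u]$ over all $u$ of norm one in $L^{2n/(n-2)}(M)$. For $\kappa\in\R$ let
$$I_g[u]=E_g[u]-(n-1)(n-2)\int_Mu_+^{\frac{2n}{n-2}}d\mu_g-2(n-2)\kappa\int_{\pa M}u_+^{\frac{2(n-1)}{n-2}}d\sigma_g .$$
The non-zero critical points of $I_{g_0}$ on $H^1(M)$ are smooth \cite{Cherrier} and positive, and they solve
\begin{equation}\label{eq:main}
\begin{cases}
L_{g_0}u:=-a_n\Delta_{g_0}u+R_{g_0}u=n(n-1)u^{\frac{n+2}{n-2}}&\text{in }M,\\
B_{g_0}u:=a_n\pa_\nu u+2H_{g_0}u=2(n-1)\kappa u^{\frac{n}{n-2}}&\text{on }\pa M.
\end{cases}
\end{equation}
Equivalently, $u^{4/(n-2)}g_0$ has $R=n(n-1)$ and $H=(n-1)\kappa$. Up to scaling, the following was proposed by Z. C. Han and Y. Y. Li \cite{HL1}.

\begin{conjecture}[Han-Li]
If $Y(M,\pa M,[g_0])>0$, then \eqref{eq:main} has a positive solution for every $\kappa\in\R$.
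\end{conjecture}

Han and Li showed that it suffices to find $u\in H^1(M)$ with
\begin{equation}\label{eq:goal}
u_+\not\equiv0\quad\text{and}\quad\max_{t\geq0}I_{g_0}[tu]<S_\kappa,
\end{equation}
where $S_\kappa$ is the energy of the spherical cap with $H=(n-1)\kappa$. They settled the locally conformally flat case with umbilic boundary \cite{HL1}, and the case of a non-umbilic point when $n\geq5$ \cite{HL2}.

To describe the later progress, let $d=[(n-2)/2]$ and write $\xi^\circ$ for the trace-free part of a symmetric tensor $\xi$. Let $\mathcal Z$ be the set of points $x_0\in\pa M$ near which
$$|W_{g_0}|=o\big(\dist(\cdot,x_0)^{d-2}\big)\ \text{ in }M,\qquad |A_{g_0}^\circ|=o\big(\dist(\cdot,x_0)^{d-1}\big)\ \text{ on }\pa M.$$
X. Chen, Y. Ruan and L. Sun \cite[Theorem 1.1]{CRS} proved the conjecture for $3\leq n\leq7$, and for $n\geq8$ in each of the following cases:
\begin{enumerate}
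\item[(a)] $\mathcal Z\neq\emptyset$ and $M$ is spin;
\item[(b)] $\pa M$ is umbilic and $W_{g_0}\neq0$ at a boundary point;
\item[(c)] $M$ is locally conformally flat and $\pa M$ is umbilic;
\item[(d)] $\pa M$ has a non-umbilic point.
\end{enumerate}
Their proof takes (c) and (d) from Han and Li, and relies on the energy estimates of X. Chen-L. Sun \cite{CS}. It treats $n=4$, $n=6$ and $n\geq7$ separately. For $n\geq7$ it uses a different test function for each sign of $\kappa$, and the negative sign leads to an explicit $4\times4$ matrix of integrals. We know of no other proof of their theorem. Our purpose is to give a simpler one, of a stronger statement.

\begin{theorem}\label{thm:main}
Assume that $Y(M,\pa M,[g_0])>0$. Then \eqref{eq:main} has a smooth positive solution for every $\kappa\in\R$ if one of the following holds:
\begin{enumerate}
\item[(i)] $3\leq n\leq7$;
\item[(ii)] $M$ is spin;
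\item[(iii)] $\mathcal Z\neq\pa M$;
\item[(iv)] $M$ is locally conformally flat and $\pa M$ is umbilic.
\end{enumerate}
\end{theorem}

\begin{remark}
When $n\geq8$, a boundary point at which $W_{g_0}\neq0$ or $A^\circ_{g_0}\neq0$ is not in $\mathcal Z$. So (b) and (d) are contained in (iii), and Theorem \ref{thm:main} contains all of \cite[Theorem 1.1]{CRS}.
\end{remark}

Hypotheses (i), (ii) and (iv) serve only to make the positive mass theorem (PMT) available. Hence we also obtain the following.

\begin{theorem}\label{thm:all}
The Han-Li conjecture is true in every dimension in which the PMT with non-compact boundary, namely \eqref{eq:P} below, holds for scalar-flat asymptotically flat manifolds with minimal boundary.
\end{theorem}

\begin{remark}
The PMT has recently been obtained in all dimensions in the preprints of S. Brendle-Y. Wang \cite{BW} and M. Khuri-J. Wang-J. Wang \cite{KWW}. The boundary version follows by doubling; see \cite[Sections 1 and 2]{GKMW}. Granting these results, Theorem \ref{thm:all} gives the whole conjecture. Theorem \ref{thm:main} does not depend on them.
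\end{remark}

Here is an outline of the proof. Call the \emph{order} of a boundary point the largest $k$ such that some conformal metric has the form $\delta+O(|y|^k)$ in some boundary chart. Seen from a concentrated bubble, $M$ is a small perturbation $\bg+h$ of a spherical cap $(\Sigma,\bg)$. The cap is a critical point of the energy with respect to all variations of the metric, so the energy differs from $S_\kappa$ by a quadratic form $Q$ in $h$. If the order exceeds $d$, this contribution is dominated by the mass, and the PMT gives \eqref{eq:goal}. If the order is at most $d$, then $h$ cannot be removed by a change of chart and conformal factor. We show that $Q$ is then negative after a conformal correction, for every $\kappa$.

This sign, Proposition \ref{prop:key}, is the new ingredient. Variations which are transverse and trace-free on each sphere parallel to $\pa\Sigma$ split off, and $Q$ is visibly negative on them. What remains does not change the conformal class of $\pa\Sigma$ to first order. After a change of gauge it can therefore be extended by zero to the complementary cap $\Sigma'$. On the closed sphere the sign of $Q$ is classical. The conformal correction contributes a non-negative amount on $\Sigma'$, and subtracting this amount gives the sign on $\Sigma$. No conformal Fermi coordinates are used, and no integral has to be evaluated.

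Several of the ideas have a history. The alternative between a local test function and the PMT, and the blow-up by the Green's function, come from the solution of the Yamabe problem; see R. Schoen \cite{Schoen} and J. Lee-T. Parker \cite{LP}. Correcting the bubble by a vector field, so that the second variation of the Einstein-Hilbert action on the sphere appears, is due to Brendle \cite{Brendle}. This method, with its summation over dyadic annuli, was adapted to boundaries in \cite{BC,CS}. In the gauge of \cite{CS} a boundary term has the wrong sign when $\kappa<0$; this is the obstacle in \cite[Subsection 5.1]{CRS}. Attaching $\Sigma'$ is a linear analogue of the gluing arguments of P. Miao \cite{Miao} and Y. Shi-L. F. Tam \cite{ST}, and the separation of tensor modes is standard in gravitational perturbation theory \cite{KI}. The closest recent work is that of L. Gong, S. Kim, M. Musso and J. Wei \cite{GKMW} on compactness. They also use the criticality of the cap and a weighted norm like \eqref{eq:Lambda}. They study the corrected quadratic form on polynomial tensors, and for arbitrary $\kappa$ they obtain the sign they need when $n\leq8$.

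Apart from standard facts about curvature, Sobolev spaces and elliptic equations, we quote only the compactness lemma of Han and Li and the PMT. No result of \cite{CRS,CS,HL2,BC} is used.

Section \ref{Sect2} expands the energy near the cap. Section \ref{Sect3} treats points of order greater than $d$. Section \ref{Sect4} proves the sign of $Q$, treats points of order at most $d$, and concludes the proofs of both theorems. Two routine facts are proved in Appendix \ref{Appen}.

\section{Preliminaries}\label{Sect2}

\begin{convention}
We fix $\kappa$ and assume $Y(M,\pa M,[g_0])>0$. Positive constants $c,C$ may depend on $\kappa$, on $(M,g_0)$ and on a chosen chart and conformal metric, but not on the parameters $\e,\rho,L$ below. We write $f\approx f'$ if $cf\leq f'\leq Cf$. The notation $f=O_2(|y|^s)$ means $|\pa^jf|\leq C|y|^{s-j}$ for $j\leq2$. Let $\chi$ be a smooth radial cut-off function, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$, and put $\chi_\rho=\chi(\cdot/\rho)$. Indices $i,j$ run up to $n$ and $a$ up to $n-1$. A symmetric $2$-tensor is called TT if it is trace-free and divergence-free.
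\end{convention}

\subsection{The cap and the criterion of Han and Li}

For smooth $\varphi>0$ we have the conformal covariance
\begin{equation}\label{eq:cov}
I_{\varphi^{4/(n-2)}g}[u]=I_g[\varphi u].
\end{equation}
It comes from applying the divergence theorem to $u^2\varphi\nabla\varphi$. In particular $g_0$ may be replaced by any conformal metric in \eqref{eq:main} and \eqref{eq:goal}.

Write the metric of the unit sphere as $\bg=dr^2+\sin^2r\,g_{S^{n-1}}$, and let $S_r$ be the level sets of $r$. Define $r_0\in(0,\pi)$ by $\cot r_0=\kappa$, and put
$$\Sigma=\{r\leq r_0\},\qquad\Sigma'=\{r\geq r_0\}.$$
We denote by $\|\cdot\|$ the $H^1(\Sigma,\bg)$ norm of functions and tensors. Stereographic projection from a point of $\pa\Sigma$ identifies the rest of $\Sigma$ with the closed half-space, with coordinates $x$, and
$$\bg=\Omega^2\delta,\qquad\Omega(x)=\frac{2}{1+|x+\kappa e_n|^2}.$$
The function $U=\Omega^{(n-2)/2}$ is the standard bubble, and $S_\kappa:=I_\delta[U]=I_{\bg}[1]$.

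\begin{theorem}[{Han-Li \cite[Lemma 1.2]{HL1}}]\label{thm:HL}
Suppose that $I_{g_0}[u_i]$ converges to a number less than $S_\kappa$ and that $I_{g_0}'[u_i]\to0$ in the dual of $H^1(M)$. Then a subsequence converges either weakly to a positive solution of \eqref{eq:main}, or strongly to $0$.
\end{theorem}

Since $E_{g_0}$ is coercive, \eqref{eq:goal} and the mountain pass theorem \cite{AR} produce such a sequence at a level in $(0,S_\kappa)$. So \eqref{eq:goal} implies that \eqref{eq:main} is solvable. It is enough to check \eqref{eq:goal} near $t=1$.

\begin{lemma}\label{lem:t}
Let $g\in[g_0]$, $b\in(0,1)$ and $u_\e\in H^1(M)$. Suppose that $I_g[tu_\e]\to I_{\bg}[t]$ as $\e\to0$ for each $t>0$, and that $I_g[tu_\e]<S_\kappa$ for $|t-1|\leq b$ and small $\e$. Then \eqref{eq:main} is solvable.
\end{lemma}

\begin{proof}
If $u_+\not\equiv0$, then $t^{-1}\frac{d}{dt}I_g[tu]$ is a quadratic polynomial in $t^{2/(n-2)}$, with positive constant term and negative leading coefficient. So $I_g[tu]$ first increases and then decreases. The same is true of $I_{\bg}[t]$, whose maximum is at $t=1$. For small $\e$ we thus have $I_g[(1\pm b)u_\e]<I_g[u_\e]$. Hence $(u_\e)_+\not\equiv0$, and the maximum in \eqref{eq:goal} is attained in $[1-b,1+b]$.
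\end{proof}

\subsection{The second variation}

For a metric $g$ on $\Sigma$, with induced metric $\gamma$ on $\pa\Sigma$, put
$$F(g)=I_g[1]=\int_\Sigma\big(R_g-(n-1)(n-2)\big)d\mu_g+2\int_{\pa\Sigma}\big(H_g-(n-2)\kappa\big)d\sigma_g .$$
The first variation formula for the Einstein-Hilbert action with boundary term (see \cite[Proposition 2.1]{ABL}) gives
$$F'(g)\xi=-\int_\Sigma\langle\mathcal E_g,\xi\rangle d\mu_g-\int_{\pa\Sigma}\langle\mathcal B_g,\xi\rangle d\sigma_g,$$
where
\begin{align*}
\mathcal E_g&=\Ric_g-(n-1)g-\tfrac12\big(R_g-n(n-1)\big)g,\\
\mathcal B_g&=A_g-\kappa\gamma-\big(H_g-(n-1)\kappa\big)\gamma .
\end{align*}
Both tensors vanish at $\bg$, so $\bg$ is a critical point of $F$. Let $Q=Q_\Sigma=\frac12F''(\bg)$ and $Q(h)=Q(h,h)$. With a dot denoting linearization at $\bg$,
\begin{equation}\label{eq:Q}
Q(h,\xi)=-\frac12\int_\Sigma\langle\dot{\mathcal E}h,\xi\rangle d\mu-\frac12\int_{\pa\Sigma}\langle\dot{\mathcal B}h,\xi\rangle d\sigma .
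\end{equation}
We define $Q_{\Sigma'}$ in the same way with $-\kappa$ in place of $\kappa$, and $Q_{S^n}$ with no boundary term.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item[(a)] Each of these symmetric bilinear forms is bounded on $H^1$.
\item[(b)] Each has in its kernel the tensors $\Lie_V\bg$, where $V$ is an $H^2$ vector field tangent to the boundary, if there is one.
\item[(c)] $Q_{S^n}(h)=Q_\Sigma(h)+Q_{\Sigma'}(h)$ for $h\in H^1(S^n)$.
\item[(d)] If $T\in H^1(S^n)$ is TT, then $Q_{S^n}(T,\xi)=-\frac14\int_{S^n}\big(\langle\nabla T,\nabla\xi\rangle+2\langle T,\xi\rangle\big)d\mu$.
\item[(e)] $Q_\Sigma(\bg)<0$. If $\psi\in H^1(\Sigma)$ has mean zero on each $S_r$, then $Q_\Sigma(\psi\bg,\bg)=0$ and $Q_\Sigma(\psi\bg)\geq0$. The same holds on $\Sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is proved in Appendix \ref{Appen}. By density, the other parts need only be checked for smooth data. Part (b) holds because the pull-backs of $\bg$ by the flow of $V$ are all critical points. Part (c) holds because the boundary terms of the two caps cancel, for every metric on $S^n$. For (d), recall that on a unit sphere the linearization of $\Ric_g-(n-1)g$ in a TT direction is the TT tensor $\frac12(\nabla^*\nabla+2)T$; see \cite[Theorem 1.174]{Besse}.

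For (e), expand $I_{\bg}[1+\frac{n-2}4\psi]$ to second order and use \eqref{eq:cov}. This gives
\begin{align*}
\frac{4\,Q(\psi\bg)}{(n-1)(n-2)}&=\int_\Sigma\big(|\nabla\psi|^2-n\psi^2\big)d\mu-\kappa\int_{\pa\Sigma}\psi^2d\sigma\\
&=\int_\Sigma\Big[(\pa_r\psi-\psi\cot r)^2+\frac{|D\psi|^2-(n-1)\psi^2}{\sin^2r}\Big]d\mu .
\end{align*}
Here $D$ is the connection of the unit sphere $S^{n-1}$, and the second line is the divergence theorem for $\psi^2\cot r\,\pa_r$. For $\psi=1$ the last integrand is negative. If $\psi$ has mean zero on each $S_r$, the first line gives $Q(\psi\bg,\bg)=0$. The second gives $Q(\psi\bg)\geq0$, because the first non-zero eigenvalue of $S^{n-1}$ is $n-1$.
\end{proof}

\subsection{Expansion of the energy}

The function $\varrho=|x|/(1+|x|^2)$ is comparable to the distance in $\Sigma$ from the two points $x=0$ and $x=\infty$. Hardy's inequality and its trace version read
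\begin{equation}\label{eq:Hardy}
\int_\Sigma\varrho^{-2}w^2d\mu+\int_{\pa\Sigma}\varrho^{-1}w^2d\sigma\leq C\|w\|^2 .
\end{equation}
Let $\theta$ be a smooth symmetric matrix function on the closed half-space, and let $\omega$ be a bounded function with
$$|\theta|+|x||\pa\theta|+|x|^2|\pa^2\theta|\leq\omega(|x|).$$
We associate with them the tensor $h$ on $\Sigma$ and the number $\Lambda\geq0$ given by
\begin{equation}\label{eq:Lambda}
h=\Omega^2\theta_{ij}dx^idx^j,\qquad\Lambda^2=\int_0^\infty\omega(s)^2\Big(\frac{s}{1+s^2}\Big)^{n-2}\frac{ds}{s}.
\end{equation}

\begin{lemma}\label{lem:exp}
The following hold when $\sup\omega$ is less than a constant depending only on $n$ and $\kappa$.
\begin{enumerate}
\item[(a)] $\|h\|\leq C\Lambda$, and $E_{\bg+h}\geq0$ on $H^1(\Sigma)$.
\item[(b)] If $\omega\to0$ pointwise and $\|u-1\|\to0$, then $I_{\bg+h}[tu]\to I_{\bg}[t]$ for each $t>0$.
\item[(c)] As $\sup\omega+\|w\|\to0$, we have uniformly
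$$I_{\bg+h}[1+w]=S_\kappa+Q\Big(h+\frac4{n-2}w\bg\Big)+o(\Lambda^2+\|w\|^2).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\pa^j\log\Omega|\leq C|x|^{-j}$ for $j=1,2$, we have $|\nabla^jh|\leq C\omega\varrho^{-j}$ for $j\leq2$. In polar coordinates,
\begin{equation}\label{eq:omega}
\int_\Sigma\omega^2\varrho^{-2}d\mu+\int_{\pa\Sigma}\omega^2\varrho^{-1}d\sigma\leq C\Lambda^2 ,
\end{equation}
so $\|h\|\leq C\Lambda$. Expand the coefficients of $I_{\bg+h}$ in powers of $h$ and its derivatives. For $j=1,2,3$, the terms of degree at least $j$ are $O(\omega^j)$ in the inverse metric and the measures, $O(\omega^j\varrho^{-2})$ in $R$, and $O(\omega^j\varrho^{-1})$ in $H$.

With $j=1$ and \eqref{eq:Hardy} we get $|E_{\bg+h}[u]-E_{\bg}[u]|\leq C\sup\omega\,\|u\|^2$. This proves (a), since $\Sigma$ is conformal to a hemisphere and so $E_{\bg}$ is coercive. The same bounds and dominated convergence give (b).

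For (c), we also expand $(1+w)_+^p$ to second order in $w$, for the two exponents $p>2$ in $I$. The error is at most $C(|w|^{\min\{3,p\}}+|w|^p)$, and it contributes $o(\|w\|^2)$ by the Sobolev and trace inequalities. The other terms of total degree at least three in $(h,w)$ contribute at most
$$C\int_\Sigma\omega\big(|\nabla w|^2+\varrho^{-2}(w^2+\omega^2)\big)d\mu+C\int_{\pa\Sigma}\omega\varrho^{-1}(w^2+\omega^2)d\sigma .$$
By \eqref{eq:Hardy} and \eqref{eq:omega}, this is at most $C\sup\omega\,(\Lambda^2+\|w\|^2)$.

It remains to identify the terms of degree one and two. If $\theta$ has compact support and $w$ is smooth on $\Sigma$, then \eqref{eq:cov} and $F'(\bg)=0$ give
$$I_{\bg+sh}[1+sw]=F\big((1+sw)^{\frac4{n-2}}(\bg+sh)\big)=S_\kappa+s^2Q\Big(h+\frac4{n-2}w\bg\Big)+O(s^3).$$
So these terms are $0$ and $Q(h+\frac4{n-2}w\bg)$. Both identities extend to $w\in H^1$ by density, and to general $\theta$ by dominated convergence applied to $\chi_R\theta$ as $R\to\infty$.
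\end{proof}

\subsection{The order of a boundary point}

\begin{definition}
The \emph{order} of $x_0\in\pa M$ is the supremum of the integers $k$ with the following property. There are $g\in[g_0]$ and a smooth chart $y$, taking a neighborhood of $x_0$ to a half-ball in $\{y^n\geq0\}$ and $x_0$ to $0$, such that $g_{ij}=\delta_{ij}+O(|y|^k)$.
\end{definition}

A linear change of coordinates shows that the order is at least $1$. If it is greater than $d$, then $W_g=O(|y|^{d-1})$ and $A_g=O(|y|^d)$. Since $W$ and $A^\circ$ are conformally covariant,
\begin{equation}\label{eq:Z}
\text{every point of order greater than $d$ belongs to }\mathcal Z.
\end{equation}

\section{The case of order greater than $d$ with PMT}\label{Sect3}

In this section $x_0\in\pa M$, and $g\in[g_0]$ satisfies $g_{ij}=\delta_{ij}+O(|y|^{d+1})$ near $x_0$. Since $(n-2)/2<d+1\leq n-2$, we can fix $\tau$ with
$$\frac{n-2}2<\tau<d+1\leq n-2 .$$
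The following standard fact is proved in Appendix \ref{Appen}.

\begin{lemma}\label{lem:Green}
There is a smooth positive function $G$ on $M\setminus\{x_0\}$ with $L_gG=0$, $B_gG=0$ and $G=|y|^{2-n}\big(1+O_2(|y|^\tau)\big)$.
\end{lemma}

Put $N=M\setminus\{x_0\}$, $\hat g=G^{4/(n-2)}g$ and $z=y/|y|^2$. Then $R_{\hat g}=0$ and $H_{\hat g}=0$. Moreover $(N,\hat g)$ is \emph{asymptotically flat}: outside a compact set it is the exterior of a half-ball in $\Rn$, and there $\hat g_{ij}=\delta_{ij}+O_2(|z|^{-\tau})$ with $\tau>(n-2)/2$. Its \emph{mass} \cite{ABL} is
$$\mass=\lim_{\rho\to\infty}\Bigg[\int_{|z|=\rho,\,z^n>0}(\pa_j\hat g_{ij}-\pa_i\hat g_{jj})\frac{z^i}{\rho}+\int_{|z|=\rho,\,z^n=0}\hat g_{an}\frac{z^a}{\rho}\Bigg].$$
The PMT asserts that
\begin{equation}\label{eq:P}
\mass>0,\quad\text{or }(N,\hat g)\text{ is isometric to the Euclidean half-space.}
\end{equation}

\begin{theorem}[PMT]\label{thm:PMT}
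\begin{enumerate}
\item[(a)] {\rm(Almaraz-Barbosa-de Lima \cite[Theorem 1.1]{ABL})} Statement \eqref{eq:P} holds for every oriented asymptotically flat manifold with $R=0$ and $H=0$, provided that $3\leq n\leq7$ or the manifold is spin.
\item[(b)] {\rm(Schoen-Yau \cite{SY}; see \cite{E1})} Let $n\geq8$ and let $M$ be locally conformally flat with umbilic boundary. Then $g$ and $y$ can be chosen with $g=\delta$ near $x_0$, and \eqref{eq:P} holds for this choice.
\end{enumerate}
\end{theorem}

Part (b) is the theorem of Schoen and Yau applied to the double of $M$. In that case $G=|y|^{2-n}+\beta+O(|y|)$ and $\mass=2(n-1)|S^{n-1}|\beta$.

\begin{remark}\label{rem:or}
For our $(N,\hat g)$, orientability is not needed in (a). If $M$ is not orientable, its orientation cover has positive Yamabe constant. Let $\iota$ be the deck transformation, and let $\tilde G$ be given by Lemma \ref{lem:Green} at a lift $\tilde x_0$ of $x_0$. We may take $G=\tilde G+\tilde G\circ\iota$. Then $\mass$ exceeds the mass associated with $\tilde G$ by $2(n-1)|S^{n-1}|\tilde G(\iota\tilde x_0)>0$.
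\end{remark}

\begin{proposition}\label{prop:mass}
If $(N,\hat g)$ satisfies \eqref{eq:P}, then \eqref{eq:main} is solvable.
\end{proposition}

\begin{proof}
Suppose first that $\Phi$ is an isometry from $(N,\hat g)$ to the half-space. Then $u=G\cdot(U\circ\Phi)$ solves \eqref{eq:main} for the metric $g$ away from $x_0$. Near $x_0$ we have $|\Phi|\approx|y|^{-1}$, so $u$ is bounded and $|\nabla u|\leq C/|y|$. Hence $u\in H^1(M)$ is a weak solution on all of $M$, and it is smooth and positive.

Now let $\mass>0$. For large $\rho$ put $\vartheta=(1-\chi_\rho)(\hat g-\delta)$. Then $g_\rho=\delta+\vartheta$ is a metric on the half-space which equals $\hat g$ for $|z|\geq2\rho$. For $|z|\leq2\rho$,
\begin{align*}
R_{g_\rho}&=\pa_i(\pa_j\vartheta_{ij}-\pa_i\vartheta_{jj})+O(\rho^{-2\tau-2}),\\
2H_{g_\rho}&=2\pa_a\vartheta_{an}-\pa_n\vartheta_{aa}+O(\rho^{-2\tau-1}).
\end{align*}
Since $2\tau>n-2$, the divergence theorem shows that
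\begin{equation}\label{eq:mrho}
\mass_\rho:=\int_{|z|\leq2\rho}R_{g_\rho}d\mu_{g_\rho}+2\int_{|z|\leq2\rho,\,z^n=0}H_{g_\rho}d\sigma_{g_\rho}\longrightarrow\mass\quad\text{as }\rho\to\infty .
\end{equation}

Let $U_\e(z)=\e^{(n-2)/2}U(\e z)$. In the variable $x=\e z$, the metric $U_\e^{4/(n-2)}g_\rho$ is $\bg+h$, with $\theta(x)=\vartheta(x/\e)$ in \eqref{eq:Lambda}. We may take $\omega(s)=C(\e/s)^\tau$ for $s\geq\e\rho$ and $\omega(s)=0$ otherwise. Then
$$\sup\omega\leq C\rho^{-\tau},\qquad\Lambda^2\leq C\e^{2\tau}\int_{\e\rho}^\infty s^{n-3-2\tau}ds\leq C\e^{n-2}\rho^{n-2-2\tau}.$$
Apply Lemma \ref{lem:exp} with $w=t-1$, and recall that $Q$ is bounded and $Q(\bg)<0$. We find $b\in(0,1)$ such that, for large $\rho$ and $|t-1|\leq b$,
\begin{equation}\label{eq:model}
I_{g_\rho}[tU_\e]=I_{\bg+h}[t]\leq S_\kappa+C\Lambda^2\leq S_\kappa+C\e^{n-2}\rho^{n-2-2\tau}.
\end{equation}

Define $v=\chi_\rho U_\e(0)+(1-\chi_\rho)U_\e$ on $\{|z|\geq\rho\}\subset N$, and $v=U_\e(0)$ on the rest of $N$. The integrands of $I_{\hat g}[tv]$ and $I_{g_\rho}[tU_\e]$ agree for $|z|\geq2\rho$. Fix $\rho$ and let $\e\to0$. On the two remaining bounded regions, $v/U_\e(0)$ and $U_\e/U_\e(0)$ tend to $1$ in $C^1$. So only the curvature terms contribute at the order $U_\e(0)^2=U(0)^2\e^{n-2}$, and those of $\hat g$ vanish. Therefore, locally uniformly in $t$,
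\begin{equation}\label{eq:compare}
I_{\hat g}[tv]=I_{g_\rho}[tU_\e]-t^2U(0)^2\mass_\rho\,\e^{n-2}+o(\e^{n-2}).
\end{equation}

The function $u_\e=Gv$ is bounded with gradient $O(|y|^{-1})$, so it lies in $H^1(M)$, and $I_g[tu_\e]=I_{\hat g}[tv]$. Here and in \eqref{eq:model}, the use of \eqref{eq:cov} is justified because the flux through $|z|=R$ is $O(R^{2-n})$. By \eqref{eq:mrho}, \eqref{eq:model} and \eqref{eq:compare}, we can fix $\rho$ so large that $I_g[tu_\e]<S_\kappa$ for $|t-1|\leq b$ and small $\e$. By \eqref{eq:compare} and Lemma \ref{lem:exp}(b), $I_g[tu_\e]\to I_{\bg}[t]$. Lemma \ref{lem:t} completes the proof.
\end{proof}

\section{Remaining case: order at most $d$}\label{Sect4}

We use two standard tools. The first is the splitting of a symmetric tensor on a round sphere as
\begin{equation}\label{eq:York}
\text{(TT tensor)}+\text{(Lie derivative of the metric)}+\text{(function)}\cdot\text{(metric)};
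\end{equation}
see \cite[Chapter 4]{Besse}. It is obtained by solving an elliptic equation for the vector field, and the first term is the $L^2$ projection onto TT tensors. If the given tensor is in $H^s$, then the TT tensor and the function in $H^s$, and the vector field in $H^{s+1}$, can be chosen as bounded linear functions of it.

The second is the conformal Korn inequality \cite{Dain}. On a bounded Lipschitz domain in $\R^n$, $n\geq3$,
\begin{equation}\label{eq:Korn}
\|V\|_{H^{j+1}}\leq C\big(\|(\Lie_V\delta)^\circ\|_{H^j}+\|V\|_{L^2}\big),\qquad j=0,1.
\end{equation}
The case $j=1$ follows from the case $j=0$ applied to the derivatives of $V$. By Rellich's theorem, the last term may be dropped after subtracting from $V$ its projection onto the conformal Killing fields. Since $(\Lie_Vg)^\circ$ is conformally covariant, the same holds on a spherical cap.

\subsection{The sign of the second variation}\label{Subsect4.1}

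\begin{proposition}\label{prop:key}
For every symmetric tensor $h\in H^1(\Sigma)$ there are a function $\phi$ with $\|\phi\|\leq C\|h\|$, and a vector field $V\in H^2(\Sigma)$ tangent to $\pa\Sigma$, such that
$$Q\big(h+(\phi+t)\bg\big)\leq-c\,\big(\|(h-\Lie_V\bg)^\circ\|^2+t^2\big)\quad\text{for all }t\in\R .$$
The constants depend only on $n$ and $\kappa$.
\end{proposition}

\begin{proof}
Every object constructed below is a bounded linear function of $h\in H^1$. By density we may thus assume that $h$ is smooth and vanishes near $r=0$.

\medskip
\noindent\textit{Step 1. The part which is TT on each $S_r$.}
For a tensor $\xi$, write its restriction to $S_r$ as $\sin^2r\,\alpha_\xi(r)$, where $\alpha_\xi(r)$ is a tensor on the unit sphere $S^{n-1}$. Let $\beta(r)$ be the TT part of $\alpha_h(r)$, and let $K=\sin^2r\,\beta(r)$, with no $dr$ components.

For a metric $dr^2+\gamma_r$, let $A$ be the shape operator of $S_r$ and $H$ its trace. The normal, mixed and tangential parts of the Ricci endomorphism are
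$$-\pa_rH-|A|^2,\qquad\Div A-dH,\qquad\Ric_{\gamma_r}-\pa_rA-HA .$$
In the direction $K$, the variation of $A=\cot r\cdot\mathrm{Id}$ is $\frac12\pa_r\beta$, which is TT on $S^{n-1}$. So $H$ and the first two parts do not vary. As endomorphisms of $TS_r$,
$$\dot{\mathcal E}K=\frac12\Big(-\pa_r^2\beta-(n-1)\cot r\,\pa_r\beta+\frac{(D^*D+2)\beta}{\sin^2r}\Big),\qquad\dot{\mathcal B}K=\frac12\pa_r\beta .$$
Insert this in \eqref{eq:Q} and integrate by parts in $r$. With the inner products of $S^{n-1}$,
\begin{equation}\label{eq:K}
Q(K,\xi)=-\frac14\int_\Sigma\Big(\langle\pa_r\beta,\pa_r\alpha_\xi\rangle+\frac{\langle(D^*D+2)\beta,\alpha_\xi\rangle}{\sin^2r}\Big)d\mu .
\end{equation}
Both $\pa_r\beta$ and $(D^*D+2)\beta$ are TT. Hence $h_1=h-K$ satisfies
\begin{equation}\label{eq:orth}
Q(K,h_1+\varphi\bg)=0\quad\text{for every }\varphi\in H^1(\Sigma).
\end{equation}
Also $|K|=|\beta|$ and $|\nabla K|^2=|\pa_r\beta|^2+\sin^{-2}r\,|D\beta|^2+2\cot^2r\,|\beta|^2$, so \eqref{eq:K} gives
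\begin{equation}\label{eq:Kneg}
Q(K)=-\frac14\int_\Sigma\big(|\nabla K|^2+2|K|^2\big)d\mu\leq-\frac14\|K\|^2 .
\end{equation}
Since $Q(K)=Q(K,h)$ and $Q$ is bounded, it follows that $\|K\|\leq C\|h\|$.

\medskip
\noindent\textit{Step 2. Extension by zero.}
The restriction of $h_1$ to $T\pa\Sigma$ has no TT part. By \eqref{eq:York} it equals $\Lie_{V_0}\gamma+f\gamma$, where $V_0\in H^{3/2}(\pa\Sigma)$ is a tangent field and $f\in H^{1/2}(\pa\Sigma)$. Extend $f$ to $H^1(\Sigma)$. By the trace theorem, there is $V_1\in H^2(\Sigma)$ such that on $\pa\Sigma$ we have $V_1=V_0$ and
$$\langle\nabla_\nu V_1,e\rangle=h_1(\nu,e)+\kappa\langle V_0,e\rangle\ \ (e\in T\pa\Sigma),\qquad2\langle\nabla_\nu V_1,\nu\rangle=h_1(\nu,\nu)-f .$$
Then all components of
$$h_2=h_1-\Lie_{V_1}\bg-f\bg$$
vanish on $\pa\Sigma$. We extend $h_2$ by zero to $\Sigma'$ and obtain a tensor in $H^1(S^n)$.

\medskip
\noindent\textit{Step 3. Splitting on the whole sphere.}
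By \eqref{eq:York},
$$h_2+\psi\bg=T+\Lie_X\bg\quad\text{on }S^n,$$
where $T\in H^1$ is TT, $X\in H^2$ and $\psi\in H^1$. We claim that $\psi$ can be taken to have mean zero on each $S_r\subset\Sigma'$.

The field $X_0=\sin r\,\pa_r$ is smooth on $S^n$, and $\Lie_{X_0}\bg=2\cos r\,\bg$. So $T(X_0,\cdot)$ is divergence-free, and its flux through each $S_r$ vanishes. Thus $T(\pa_r,\pa_r)$ has mean zero on $S_r$, and so does the trace of $T$ along $S_r$. Let $\bar\psi(r)$ and $\bar X(r)$ be the means of $\psi$ and $\langle X,\pa_r\rangle$ on $S_r$. On $\Sigma'$ we have $\psi\bg=T+\Lie_X\bg$. Averaging the normal component and the tangential trace of this identity gives
$$\bar\psi=2\bar X'\quad\text{and}\quad\bar\psi=2\cot r\,\bar X .$$
Hence $\bar X=\lambda\sin r$ and $\bar\psi=2\lambda\cos r$ on $\Sigma'$, for a constant $\lambda$. Replacing $(X,\psi)$ by $(X-\lambda X_0,\psi-2\lambda\cos r)$ proves the claim.

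We now use parts (b)--(e) of Lemma \ref{lem:Q}:
\begin{align*}
Q_\Sigma\big(h_2+(\psi+t)\bg\big)&=Q_{S^n}(T+\Lie_X\bg+t\bg)-Q_{\Sigma'}\big((\psi+t)\bg\big)\\
&=Q_{S^n}(T)+t^2Q_{S^n}(\bg)-Q_{\Sigma'}(\psi\bg)-t^2Q_{\Sigma'}(\bg)\\
&\leq-\tfrac14\|T\|^2_{H^1(S^n)}+t^2Q_\Sigma(\bg).
\end{align*}
Put $\phi=\psi-f$. Then $h+(\phi+t)\bg=K+\Lie_{V_1}\bg+h_2+(\psi+t)\bg$, and $V_1$ is tangent to $\pa\Sigma$. So \eqref{eq:orth} and \eqref{eq:Kneg} give
\begin{equation}\label{eq:sign}
Q\big(h+(\phi+t)\bg\big)\leq-\tfrac14\|K\|^2-\tfrac14\|T\|^2_{H^1(S^n)}-ct^2 .
\end{equation}

\medskip
\noindent\textit{Step 4. The vector field.}
On $\Sigma'$ we have $(\Lie_X\bg)^\circ=-T$. By \eqref{eq:Korn}, there is a conformal Killing field $Z$ of $S^n$ with $\|X-Z\|_{H^2(\Sigma')}\leq C\|T\|_{H^1(S^n)}$. Extend $X-Z$ from $\Sigma'$ to a field $X_1\in H^2(S^n)$ with a bound of the same form. Then $X-Z-X_1$ vanishes on $\Sigma'$, so $V=V_1+X-Z-X_1$ is tangent to $\pa\Sigma$. On $\Sigma$,
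$$(h-\Lie_V\bg)^\circ=K+T+(\Lie_{X_1}\bg)^\circ .$$
The norm of this tensor is at most $\|K\|+C\|T\|_{H^1(S^n)}$. Together with \eqref{eq:sign}, this proves the proposition.
\end{proof}

\subsection{A local test function}\label{Subsect4.2}

Let $x_0\in\pa M$ have finite order $k$. Choose $g\in[g_0]$ and a chart with
$$g=\delta+\vartheta,\qquad\vartheta=P+O(|y|^{k+1}),$$
where the entries of $P$ are homogeneous polynomials of degree $k$. Let $\mathcal A=\{1<|y|<2,\ y^n>0\}$.

\begin{lemma}\label{lem:gauge}
There is $c_0>0$ such that $\|(P-\Lie_V\delta)^\circ\|_{L^2(\mathcal A)}\geq c_0$ for every $V\in H^1(\mathcal A)$ with $V^n=0$ on $\{y^n=0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Korn} and Rellich's theorem, the tensors $(\Lie_V\delta)^\circ$ with such $V$ form a closed subspace of $L^2(\mathcal A)$. So if the lemma fails, then $P^\circ=(\Lie_V\delta)^\circ$ for one of these fields. The derivatives of $V$ of order $k+1$ are then conformal Killing fields, which are polynomials by Liouville's theorem. Hence $V$ is a polynomial, and we may replace it by its homogeneous part of degree $k+1$. Now $P-\Lie_V\delta=f\delta$, with $f$ homogeneous of degree $k$. Near $0$, the map $y\mapsto y-V(y)$ is a diffeomorphism of the half-space, and it pulls $g$ back to $(1+f)\delta+O(|y|^{k+1})$. After multiplying by $e^{-f}$, we see that $x_0$ has order at least $k+1$. This is a contradiction.
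\end{proof}

\begin{proposition}\label{prop:local}
If some boundary point has order $k\leq d$, then \eqref{eq:main} is solvable.
\end{proposition}

\begin{proof}
For small $\rho$ and $0<\e<\rho/4$, put $\theta(x)=(\chi_\rho\vartheta)(\e x)$, and define $h$ by \eqref{eq:Lambda}. We may take $\omega(s)=C(\e s)^k$ for $s\leq2\rho/\e$ and $\omega(s)=0$ otherwise. Then $\sup\omega\leq C\rho^k$ and
$$\Lambda^2\approx\sum_R(\e R)^{2k}R^{2-n}\approx\begin{cases}\e^{2k}&\text{if }2k<n-2,\\ \e^{n-2}\log(\rho/\e)&\text{if }2k=n-2,\end{cases}$$
where $R$ runs over the powers of $2$ in $[1,\rho/(2\e)]$. For fixed $\rho$, in both cases
\begin{equation}\label{eq:small}
\Lambda\to0\quad\text{and}\quad\e^{n-2}=o(\Lambda^2)\quad\text{as }\e\to0 .
\end{equation}

Let $\phi$ and $V$ be given by Proposition \ref{prop:key}. For each $R$ in the sum and $y\in\mathcal A$, we have $\theta(Ry)=(\e R)^k(P(y)+O(\rho))$. On $R\mathcal A$ we have $\varrho^{-2}d\mu\approx R^{2-2n}dx$. So for small $\rho$, Hardy's inequality \eqref{eq:Hardy} and Lemma \ref{lem:gauge}, rescaled to $R\mathcal A$, give
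$$\|(h-\Lie_V\bg)^\circ\|^2\geq c\sum_RR^{2-2n}\int_{R\mathcal A}|(\theta-\Lie_V\delta)^\circ|^2dx\geq c\sum_RR^{2-n}(\e R)^{2k}\geq c\Lambda^2 .$$

Put $w=\frac{n-2}4\phi$ and $u=1+w$, so that $\|w\|\leq C\Lambda$. For $t=1+\ell$ with $|\ell|\leq1$, we have $tu=1+w_t$, where $w_t=w+\ell+\ell w$. By Proposition \ref{prop:key} and the boundedness of $Q$,
$$Q\Big(h+\frac4{n-2}w_t\bg\Big)\leq-c(\Lambda^2+\ell^2)+C|\ell|\Lambda(\Lambda+|\ell|).$$
Also $\|w_t\|\leq C(\Lambda+|\ell|)$. By Lemma \ref{lem:exp}(c), we can therefore fix $\rho$ and $b\in(0,1)$ so small that
\begin{equation}\label{eq:gain}
I_{\bg+h}[tu]\leq S_\kappa-c\Lambda^2\quad\text{for }|t-1|\leq b\text{ and small }\e .
\end{equation}

It remains to cut off $u$. Let $L$ be large. Let $\zeta$ be $0$ for $|x|\leq\rho/(L\e)$, be $\pi/2$ for $|x|\geq\rho/\e$, and be affine in $\log|x|$ in between. Then $|\nabla\zeta|\leq C/(\varrho\log L)$, and $\zeta$ is supported in a neighborhood of $x=\infty$ of radius $CL\e/\rho$ in $\Sigma$. We have
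$$E_{\bg+h}[u\cos\zeta]+E_{\bg+h}[u\sin\zeta]=E_{\bg+h}[u]+a_n\int_\Sigma u^2|\nabla\zeta|^2_{\bg+h}d\mu_{\bg+h}.$$
The second term on the left is non-negative by Lemma \ref{lem:exp}(a). By \eqref{eq:Hardy}, the last term is at most $C(L\e/\rho)^{n-2}+C\Lambda^2/\log^2L$. By the Sobolev and trace inequalities, replacing $u$ by $u\cos\zeta$ changes the two nonlinear terms of $I$ by at most $C(L\e/\rho)^{n-1}+o(\Lambda^2)$. We fix $L$ large. Then \eqref{eq:small} and \eqref{eq:gain} show that
$$I_{\bg+h}[tu\cos\zeta]<S_\kappa\quad\text{for }|t-1|\leq b\text{ and small }\e .$$
Moreover $\|u\cos\zeta-1\|\to0$ by \eqref{eq:Hardy}, so $I_{\bg+h}[tu\cos\zeta]\to I_{\bg}[t]$ by Lemma \ref{lem:exp}(b).

The function $u\cos\zeta$ is supported in $\{|x|\leq\rho/\e\}$. There $\bg+h$ is conformal to $g$ under $y=\e x$. Define
$$u_\e(y)=\e^{\frac{2-n}2}(Uu\cos\zeta)(y/\e)$$
for $|y|\leq\rho$, and $u_\e=0$ elsewhere on $M$. By \eqref{eq:cov}, $I_g[tu_\e]=I_{\bg+h}[tu\cos\zeta]$. Lemma \ref{lem:t} completes the proof.
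\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
If some boundary point has order at most $d$, then Proposition \ref{prop:local} applies. By \eqref{eq:Z}, this covers case (iii). Otherwise every boundary point has order greater than $d$, and by Proposition \ref{prop:mass} it suffices to know \eqref{eq:P} at one of them. In cases (i) and (ii) this follows from Theorem \ref{thm:PMT}(a) and Remark \ref{rem:or}. In case (iv) with $n\geq8$ it is Theorem \ref{thm:PMT}(b). In Theorem \ref{thm:all} it is the hypothesis.
\end{proof}

\appendix

\section{Appendix}\label{Appen}

\begin{proof}[Proof of Lemma \ref{lem:Q}(a)]
In \eqref{eq:Q}, the operator $\dot{\mathcal E}$ has order two and $\dot{\mathcal B}$ has order one. On $S^n$, one integration by parts proves the claim. On a cap it gives
$$Q(h,\xi)=Q_1(h,\xi)+\int_{\pa\Sigma}\langle\nabla_\nu h,\mathcal C\xi\rangle d\sigma,$$
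where $\mathcal C$ is a smooth bundle endomorphism. The form $Q_1$ consists of an interior integral with at most one derivative on each argument, and a boundary integral with at most one derivative, which is tangential. It is bounded on $H^1$, because traces lie in $H^{1/2}$ and their tangential derivatives lie in $H^{-1/2}$.

We show that $\mathcal C=0$. Fix a smooth $\xi$, extend $\mathcal C\xi$ smoothly to $\Sigma$, and put $h_j=(r-r_0)\chi(j(r_0-r))\,\mathcal C\xi$. Then $\|h_j\|\to0$ as $j\to\infty$, and $\nabla_\nu h_j=\mathcal C\xi$ on $\pa\Sigma$. Hence $Q(h_j,\xi)\to\int_{\pa\Sigma}|\mathcal C\xi|^2d\sigma$. On the other hand $Q$ is a Hessian, so $Q(h_j,\xi)=Q(\xi,h_j)$, and this tends to $0$ by \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Green}]
Let $G_0$ be $|y|^{2-n}$ times a cut-off function equal to $1$ near $x_0$. Since $g=\delta+O(|y|^{d+1})$ and $\tau<d+1$, we have
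$$L_gG_0=O_2(|y|^{\tau-n}),\qquad B_gG_0=O_2(|y|^{\tau+1-n}).$$
As $E_g$ is coercive, the boundary value problem $(L_g,B_g)$ has a Green's kernel bounded by $C\dist(\cdot,\cdot)^{2-n}$; see for instance \cite[Appendix B]{AS}. Integrating these data against the kernel gives a function $v$ with $L_gv=L_gG_0$ and $B_gv=B_gG_0$ away from $x_0$. Because $0<\tau<n-2$, it satisfies $|v|\leq C|y|^{2-n+\tau}$. Schauder estimates on rescaled half-annuli improve this to $v=O_2(|y|^{2-n+\tau})$.

The function $G=G_0-v$ has the required expansion, so it is positive near $x_0$. Testing its equation with $\min\{G,0\}$ gives $E_g[\min\{G,0\}]=0$, and hence $G\geq0$. The strong maximum principle and Hopf's lemma give $G>0$.
\end{proof}

\end{document}
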